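\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Map{\mathrm{Map}}
\def\PMap{\mathrm{PMap}}
\def\Sp{\mathrm{Sp}}
\def\Aut{\mathop{\mathrm{Aut}}\nolimits}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\Gtilde{\tilde{G}}
\def\Xhat{\hat{X}}
\def\Xbar{\bar{X}}
\def\fhat{\hat{f}}
\def\sset{\subseteq}
\def\defn#1{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Big mapping class groups and the Tits alternative]{Which big mapping class groups satisfy the Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a surface of infinite type, orientable or not, with arbitrary boundary. Allcock showed that its mapping class group fails the Tits Alternative in the presence of infinite genus, infinitely many punctures, or a closed copy of a disk minus a Cantor set. We prove that these are the only obstructions. In every other case $\Map(X)$ has a finite-index subgroup, all of whose nonabelian subgroups contain nonabelian free groups. We also decide the Alternative for the pure mapping class group, for every normal subgroup containing it, and for the mapping class group in which the boundary is free to move.
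\end{abstract}

\maketitle

\section{Introduction}
\label{SecIntro}

\noindent
Lanier and Loving asked whether any big mapping class group satisfies the Tits Alternative \cite[Question~6]{LL}. Allcock \cite{Allcock} found three features of a surface, each of which rules this out. Every infinite-type surface with finitely many boundary components has one of them. He left open the surfaces that have none. We show that for all those surfaces the Alternative holds:

\begin{theorem}
\label{ThmMain}
Let $X$ be any surface of infinite type. Then $\Map(X)$ fails the Tits Alternative if and only if at least one of the following is true:
\begin{enumerate}
\item\label{CaseGenus} the genus of $X$ is infinite;
\item\label{CasePunctures} the set of punctures of $X$ is infinite;
\item\label{CaseCantor} some closed subset of $X$ is a copy of $D^2-C$, for a Cantor set $C$ in the interior of the disk $D^2$.
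\end{enumerate}
If none is true, then $\Map(X)$ has a finite-index subgroup, each of whose subgroups either is abelian or contains a nonabelian free group. The index is bounded in terms of the genus and the number of punctures.
\end{theorem}

\begin{corollary}
\label{CorMain}
Some big mapping class groups satisfy the Tits Alternative. For instance, let $X$ be $\R^2$ minus the open disks of radius $1/3$ about the points of $\Z\times\{0\}$. Then any two elements of $\Map(X)$ commute or generate a free group of rank~$2$.
\end{corollary}

The ``if'' part of Theorem~\ref{ThmMain} is Allcock's theorem. When $\Map(X)$ does fail the Alternative, one can ask which of its normal subgroups inherit the failure. We write $\PMap(X)$ for the \defn{pure} mapping class group, the kernel of the action on the ends of~$X$.

\begin{theorem}
\label{ThmNormal}
Let $X$ have infinite type and let $N$ be a normal subgroup of $\Map(X)$. Assume that $N$ contains $\PMap(X)$, or else that $X$ has finite genus and finitely many punctures. Then $N$ satisfies the Tits Alternative if and only if $X$ has finite genus and each element of $N$ moves only finitely many ends. In that case $N$ satisfies the strong Tits Alternative.

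In particular, $\PMap(X)$ satisfies the Tits Alternative if and only if $X$ has finite genus.
\end{theorem}

Allcock also pointed out that some surfaces lie beyond his construction even when boundary components may be permuted. We settle this version too. Write $\Map^*(X)$ for the mapping class group defined with no condition on~$\partial X$. By a \defn{hole} of $X$ we mean an end of $X-\partial X$.

\begin{theorem}
\label{ThmFree}
Let $X$ have infinite type. Then $\Map^*(X)$ satisfies the Tits Alternative if and only if all of the following are true:
\begin{itemize}
\item[(a)] $X$ has finite genus;
\item[(b)] the orbits of $\Map^*(X)$ on the holes have bounded finite size;
\item[(c)] the subgroup fixing every hole induces a solvable group of permutations of the components of~$\partial X$.
\end{itemize}
\end{theorem}

Our conventions follow \cite{Allcock}. Surfaces are connected and second countable. They may be nonorientable, and may have any number of boundary circles and boundary lines. A surface has \defn{infinite type} if its fundamental group is not finitely generated, and then its mapping class group is called \defn{big}. In the definition of $\Map(X)$, both homeomorphisms and isotopies restrict to the identity on~$\partial X$. If $X$ is orientable then elements of $\Map(X)$ and $\Map^*(X)$ must preserve orientation. Finite genus means that the genera of the compact subsurfaces are bounded. A \defn{puncture} is an end with a neighborhood that is a once-punctured disk. Subsurfaces are closed subsets whose frontiers consist of finitely many disjoint properly embedded arcs and circles. A \defn{basic neighborhood} of an end is the component of $X-K$ that it determines, for some compact connected subsurface~$K$.

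A group satisfies the \defn{Tits Alternative} if each of its finitely generated subgroups is virtually solvable or contains a nonabelian free group. Tits \cite{Tits} proved this for linear groups. The \defn{strong} Alternative has ``virtually abelian'' in place of ``virtually solvable''. It holds for mapping class groups of finite type, by Ivanov \cite{Ivanov} and McCarthy \cite{McCarthy}. Lanier and Loving showed that it fails for all orientable infinite-type surfaces without boundary.

Apart from \cite{Allcock}, the closest earlier work is that of Patel and Vlamis \cite{PV}. For orientable surfaces of finite genus with compact boundary, they proved that $\PMap(X)$ is residually finite, by forgetting all but finitely many ends. We rely on their forgetful maps. Domat, Hoganson and Kwak \cite{DHK} solved the corresponding problem for locally finite graphs; for example, the pure mapping class group of a graph satisfies the Tits Alternative exactly when the graph has finite rank. For a finite-type orientable surface minus a Cantor set, Calegari and Chen \cite{CC} give a detailed description of the normal subgroups that move points of the Cantor set.

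The main point behind Theorem~\ref{ThmMain} is that a surface with none of the three features has only finitely many ends that a mapping class can move. So a finite-index subgroup of $\Map(X)$ embeds in a product of finite-type pure mapping class groups, all of one genus. The Tits Alternative does not pass to infinite products, but the property ``abelian or contains a nonabelian free group'' does. A single congruence condition forces this property in all the factors at once.

Section~\ref{SecGrigorchuk} recasts Allcock's construction in the generality we need. Section~\ref{SecOpen} proves the positive result for orientable surfaces without boundary, and Section~\ref{SecBoundary} reduces the general case to that one. Section~\ref{SecFree} treats a further source of failure, which appears when the boundary may move. Section~\ref{SecMain} assembles the proofs and says what remains open.

\section{Grigorchuk's group and Allcock's construction}
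\label{SecGrigorchuk}

\noindent
The construction in this section is that of \cite[\S4]{Allcock}. We repeat it because we need more general building blocks, and control over supports.

Let $T_n$ be the rooted binary tree with $2^n$ leaves, all at depth~$n$. Grigorchuk's group $G$ is a finitely generated infinite torsion subgroup of $\prod_{n\geq1}\Aut T_n$; see \cite{Grigorchuk}. Define
\[
W_0=1,\qquad W_n=(W_{n-1}\times W_{n-1})\rtimes\Z,
\]
where the generator of $\Z$ exchanges the two factors. The same recursion with $\Z/2$ in place of $\Z$ gives $\Aut T_n$, so there is a surjection $W_n\to\Aut T_n$. Its kernel is the direct product of $2\Z$ and two copies of the previous kernel, hence abelian. Let $\Gtilde$ be the preimage of $G$ in $\prod_{n\geq1}W_n$.

\begin{lemma}
\label{LemFails}
Suppose $\phi$ is a homomorphism defined on $\Gtilde$, whose kernel has trivial image in~$G$. Then $\phi([\Gtilde,\Gtilde])$ fails the Tits Alternative.
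\end{lemma}

\begin{proof}
By hypothesis $\phi(\Gtilde)$ maps onto $G$ with abelian kernel. The abelianization of $G$ is finite, so $[G,G]$ is again a finitely generated infinite torsion group. Lift finitely many generators of it to $\phi([\Gtilde,\Gtilde])$, and let $H$ be the group the lifts generate. Any two elements of $H$ have commuting positive powers, so $H$ contains no nonabelian free group. A finitely generated virtually solvable torsion group is finite, so neither $[G,G]$ nor $H$ is virtually solvable.
\end{proof}

Extending Allcock's terminology, a \defn{shoe} is a subsurface cut off from $X$ by one circle in $X-\partial X$, called its \defn{rim}. We require it to be either a \defn{handle} (a torus minus an open disk) or to contain a neighborhood of a hole. Homeomorphisms between shoes are required to send rim to rim. A \defn{cluster of order $n$} is a subsurface obtained from a disk by removing the interiors of $2^n$ disjoint smaller disks and attaching shoes in their place. The shoes must be mutually homeomorphic, by maps that respect the orientations which the rims inherit from the disk. The frontier of the cluster must be the boundary of the original disk. An \defn{array} is a locally finite sequence of disjoint clusters $X_1,X_2,\dots$, with $X_n$ of order~$n$.

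\begin{lemma}
\label{LemAction}
Given an array, $\Gtilde$ acts on $X$ by homeomorphisms supported in $\bigcup X_n$, and the image of $[\Gtilde,\Gtilde]$ in $\Map^*(X)$ fails the Tits Alternative. If the array misses $\partial X$ then so does the image in $\Map(X)$. The action fixes every end of $X$ that is not an end of some shoe.
\end{lemma}

\begin{proof}
Regard a cluster of order $n$ as a pair of pants, with identical clusters of order $n-1$ attached to its two cuffs. By induction $W_{n-1}$ acts on each of these, fixing the cuff pointwise. Let the generator of $\Z$ exchange the two smaller clusters, using their identification in both directions. By the condition on orientations, this map extends over the pants so as to fix the waist pointwise. We obtain an action of $W_n$ on $X_n$, which fixes the frontier and permutes the shoes like the leaves of~$T_n$. By local finiteness, $\prod W_n$ acts on~$X$.

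A homeomorphism isotopic to the identity fixes every hole. It also cannot move a handle off itself, because a handle contains two curves with odd intersection number. So an element of $\Gtilde$ with trivial mapping class preserves every shoe, and has trivial image in~$G$. Now apply Lemma~\ref{LemFails}. Finally, if an end is not an end of a shoe, then none of its connected neighborhoods lies in $\bigcup X_n$. So it is a limit of fixed points.
\end{proof}

\begin{lemma}
\label{LemArrays}
In each of the following cases, $X$ contains an array with shoes of the stated kind. In the first three cases the array misses~$\partial X$.
\begin{itemize}
\item[(a)] $X$ has infinite genus; the shoes are handles.
\item[(b)] $\Pi$ is an infinite set of punctures; the shoes are punctured disks about members of~$\Pi$.
\item[(c)] $X$ contains a closed copy of $D^2-C$; the shoes are smaller copies.
\item[(d)] There is no finite bound on the sizes of the $\Map^*(X)$-orbits of holes; the shoes are unrestricted.
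\end{itemize}
\end{lemma}

\begin{proof}
It suffices to find an end $e$ such that every basic neighborhood $V$ of $e$ contains arbitrarily many disjoint, mutually homeomorphic shoes of the stated kind. Indeed, at most one member of such a collection has $e$ in its closure. Take $2^{n+1}$ of the others, join their rims by a star-shaped tree in $V-\partial X$, and thicken. At least half of the rims have matching orientations. Keeping $2^n$ of these gives a cluster $X_n\sset V$ whose closure misses~$e$. Repeating this in smaller and smaller neighborhoods of $e$ produces an array.

In (a), take an end all of whose neighborhoods have infinite genus. In (b), take an accumulation point of~$\Pi$. In (c), take any point of~$C$.

For (d), say that a hole \defn{lies in} an open set $V$ if one of its neighborhoods does. Call $V$ \defn{rich} if there is no bound on the number of holes from a single orbit that lie in~$V$. If $K$ is a compact subsurface, then $K-\partial X$ has finitely many ends. So all but finitely many holes lie in the finitely many components of $X-K$. Therefore some component is rich, and it contains a rich component of $X-K'$ for any larger~$K'$. This gives an end $e$ all of whose basic neighborhoods $V$ are rich. Let $f_1(z),\dots,f_m(z)$ be distinct holes lying in $V$, where the $f_i$ are self-homeomorphisms of~$X$. Take a small neighborhood of $z$ in $X-\partial X$, bounded by one circle, and let $D$ be its closure in~$X$. Every point of $D\cap\partial X$ has a neighborhood in~$D$. It follows that, for $D$ small enough, the $f_i(D)$ are disjoint shoes in~$V$.
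\end{proof}

\section{If \texorpdfstring{$X$}{X} is orientable, with finite genus and no boundary}
\label{SecOpen}

\noindent
In this section $X$ is an orientable surface of infinite type and finite genus, with empty boundary. By the classification of surfaces \cite{Richards} we may write $X=S-Z$. Here $S$ is a closed surface, and $Z$ is an infinite closed subset of a standard Cantor set inside a disk in~$S$. The points of $Z$ are the ends of $X$, so self-homeomorphisms of $X$ extend to~$S$.

We say that a group satisfies the \defn{abelian alternative} if each of its subgroups is abelian or contains a nonabelian free group.

\begin{lemma}
\label{LemFormal}
The abelian alternative passes to subgroups, to arbitrary direct products, and to quotients by abelian normal subgroups.
\end{lemma}

\begin{proof}
The case of subgroups is clear. A nonabelian subgroup of a product has nonabelian image in some factor. This image contains a nonabelian free group, which lifts. A nonabelian subgroup of a quotient has nonabelian preimage. This contains a nonabelian free group, which meets every abelian normal subgroup trivially.
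\end{proof}

\begin{theorem}[{Ivanov \cite[Thm.~8.9]{Ivanov}}]
\label{ThmIvanov}
If $S'$ is a closed orientable surface of genus at least~$2$, then the kernel of the action of $\Map(S')$ on $H_1(S';\Z/3)$ satisfies the abelian alternative.
\end{theorem}

For a closed set $F\sset Z$, let $\Gamma(F)$ be the subgroup of $\PMap(S-F)$ acting trivially on $H_1(S;\Z/3)$. We use the homology of $S$ rather than $S-F$ so that the index is bounded independently of~$F$.

\begin{lemma}
\label{LemFinite}
If $F$ is finite and $|F|\geq3$, then $\Gamma(F)$ satisfies the abelian alternative.
\end{lemma}

\begin{proof}
Let $K$ be $S$ minus small open disks about the points of~$F$. The map $\Map(K)\to\PMap(S-F)$ is surjective, and its kernel is the abelian group generated by the boundary twists \cite[Prop.~3.19]{FM}. Let $\tilde\Gamma$ be the preimage of $\Gamma(F)$. Form a closed surface $S'$ by attaching a handle to each component of~$\partial K$. Then $\Map(K)\to\Map(S')$ is injective \cite[Thm.~3.18]{FM}.

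Take homology with coefficients in $\Z/3$. The quotient of $H_1(K)$ by the boundary classes is $H_1(S)$, so $\tilde\Gamma$ acts trivially on it. The boundary classes vanish in $S'$, so $\tilde\Gamma$ acts trivially on the image of $H_1(K)$ in $H_1(S')$. It also acts trivially on the homology of the new handles. Together these span $H_1(S')$. Now quote Theorem~\ref{ThmIvanov} and Lemma~\ref{LemFormal}.
\end{proof}

For each finite $F\sset Z$ with $|F|\geq3$, filling in the other ends defines a homomorphism $\rho_F:\PMap(X)\to\PMap(S-F)$. The next lemma is due to Patel and Vlamis \cite[\S3]{PV}. We include a short proof based on the following case of \cite[Thm.~6.4]{Epstein}, which we will need again.

\begin{theorem}[Epstein]
\label{ThmEpstein}
If a self-homeomorphism of an infinite-type surface without boundary induces an inner automorphism of its fundamental group, then it is isotopic to the identity.
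\end{theorem}

\begin{lemma}
\label{LemForget}
The kernels of the $\rho_F$ have trivial intersection.
\end{lemma}

\begin{proof}
Suppose $f$ represents an element of every kernel. Fix a basepoint $x$ and a path $\delta$ from $x$ to $f(x)$. Then $\phi(\gamma)=\delta f(\gamma)\delta^{-1}$ defines an automorphism of $\pi_1(X)$. Given finitely many loops $\gamma_i$, cover $Z$ by the interiors of finitely many disjoint closed disks that miss $\delta$, the $\gamma_i$ and the $f(\gamma_i)$. We may suppose that there are at least three disks and that each meets~$Z$. Let $K$ be the complement of their interiors, and let $F$ consist of one point of $Z$ from each.

Since $K$ is a deformation retract of $S-F$ and $\rho_F(f)=1$, there is a loop $w$ with $\phi(\gamma_i)=w\gamma_iw^{-1}$ for all $i$, in $\pi_1(K)$ and hence in $\pi_1(X)$. Because $\pi_1(X)$ is free, these equations determine $w\in\pi_1(X)$ as soon as two of the $\gamma_i$ fail to commute. So one $w$ works for all loops, and Theorem~\ref{ThmEpstein} applies.
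\end{proof}

\begin{lemma}
\label{LemOpen}
Let $g$ be the genus of~$X$. Then $\PMap(X)$ has a subgroup of index at most $|\Sp_{2g}(\Z/3)|$ that satisfies the abelian alternative. If $g=0$, then any two elements of $\PMap(X)$ commute or generate a free group of rank~$2$.
\end{lemma}

\begin{proof}
The subgroup is $\Gamma(Z)$. It embeds in $\prod_F\Gamma(F)$ by Lemma~\ref{LemForget}, so Lemmas \ref{LemFormal} and~\ref{LemFinite} apply.

If $g=0$, then $\PMap(S-F)$ is a direct factor of the pure braid group on $|F|-1$ strands \cite[\S9.3]{FM}. Leininger and Margalit \cite{LM} proved that two noncommuting pure braids generate a free group of rank~$2$. Two noncommuting elements of $\PMap(X)$ have noncommuting images under some $\rho_F$, so they satisfy no relation.
\end{proof}

\section{If \texorpdfstring{$X$}{X} has boundary or crosscaps}
\label{SecBoundary}

\noindent
In this section we embed $\Map(X)$ in the mapping class group of an orientable surface without boundary. First we need a test for triviality of a mapping class. Suppose $\partial X\neq\emptyset$. Call a self-homeomorphism \defn{inert} if it fixes $\partial X$ pointwise, and every path with endpoints in $\partial X$ is homotopic to its image, relative to the endpoints.

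The following lemma is a form of the Alexander method; see \cite{HMV} and \cite[Thm.~6.4]{Dickmann} for orientable surfaces. We give a proof that covers all surfaces. It uses \cite[Thm.~3.1]{Epstein}: two properly embedded compact arcs that are homotopic relative to their endpoints are ambient isotopic relative to the boundary.

\begin{lemma}
\label{LemInert}
An inert homeomorphism $f$ of any surface $X$ with nonempty boundary is isotopic to the identity, relative to~$\partial X$.
\end{lemma}

\begin{proof}
All isotopies will be relative to the boundary. We use two moves.

\emph{Cutting along an arc.} Given a properly embedded compact arc $\alpha$, we may isotope $f$ to be the identity on~$\alpha$. It preserves the sides of $\alpha$ because it fixes $\partial X$. So it acts on each component $X'$ of the surface cut along $\alpha$, fixing $\partial X'$ pointwise. This action is inert. Indeed, a path with endpoints in $\partial X'$ can be extended along $\alpha$ until its endpoints lie in $\partial X$, and $\pi_1(X')\to\pi_1(X)$ is injective.

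\emph{Removing a collar.} Let $A$ be a closed collar of a boundary circle. Sliding along a slightly longer collar gives embeddings $e_t:X\to X$, with $e_0$ the identity and $e_1(X)=\overline{X-A}$. Define $f_t$ as $e_tfe_t^{-1}$ on $e_t(X)$ and the identity elsewhere. This isotopes $f$ to a map that is the identity on $A$ and is inert on $\overline{X-A}$.

Now let $K$ be a compact connected subsurface meeting~$\partial X$. We claim that $f$ can be isotoped to be the identity on $K$ and inert on each component of $\overline{X-K}$. Join the circles in the frontier of $K$ to $\partial X$ by disjoint arcs in~$K$. For each such circle $c$, let $A_c$ be a regular neighborhood in $K$ of the union of $c$ and its arc. This is an annulus, whose frontier in $K$ is a properly embedded arc. Cut along these frontier arcs, and along the arcs in the frontier of~$K$. This splits off the compact surface $\overline{K-\bigcup A_c}$. Further cuts reduce that surface to disks, on which the Alexander trick makes $f$ the identity. In the remaining pieces each $A_c$ is a collar of a boundary circle, and removing these collars proves the claim.

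Every compact set lies in such a~$K$. So by applying the claim repeatedly to the complementary pieces, we obtain compact sets $K_1\sset K_2\sset\cdots$ whose interiors cover $X$, and a sequence of isotopies. The $n$th one makes $f$ the identity on $K_n$, and all later ones are stationary there. Their concatenation, with the $n$th taking time $2^{-n}$, is an isotopy from $f$ to the identity.
\end{proof}

For the rest of the section $X$ has infinite type. Let $\Xhat$ be $X$ if $X$ is orientable, and its orientation double cover otherwise. Each representative $f$ of an element of $\Map(X)$ has a unique orientation-preserving lift $\fhat$ to~$\Xhat$. Since $f$ preserves local orientations at points of $\partial X$, the lift fixes $\partial\Xhat$ pointwise.

Choose a point $x_\beta$ on each component $\beta$ of $\partial\Xhat$. Let $Y$ be the result of attaching $\beta\times[0,\infty)$ to $\Xhat$ along each $\beta$ and deleting the points $(x_\beta,1)$. This is an orientable surface of infinite type, without boundary, and with the same genus as~$\Xhat$. Write $f'$ for the extension of $\fhat$ to $Y$ by the identity.

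\begin{lemma}
\label{LemInjective}
The homomorphism $\Map(X)\to\Map(Y)$ given by $f\mapsto f'$ is injective.
\end{lemma}

\begin{proof}
Suppose $f'$ is isotopic to the identity. If $\partial X=\emptyset$ then $Y=\Xhat$. After adjustment by an inner automorphism, the automorphism of $\pi_1(X)$ induced by $f$ is trivial on $\pi_1(\Xhat)$, so it fixes all squares. Square roots in a free group are unique, so it is trivial. Theorem~\ref{ThmEpstein} finishes this case.

Otherwise, take one of the chosen points $x_{\beta_0}$ as basepoint. Choose paths $\gamma_\beta$ in $\Xhat$ from it to the $x_\beta$, with $\gamma_{\beta_0}$ constant. Let $z_\beta$ be the loop that follows $\gamma_\beta$, circles $(x_\beta,1)$ once inside $\beta\times[0,\infty)$, and returns along~$\gamma_\beta$. Then $\pi_1(Y)$ is the free product of $\pi_1(\Xhat)$ and the free group on the~$z_\beta$. The automorphism induced by $f'$ preserves $\pi_1(\Xhat)$, and it conjugates $z_\beta$ by
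\[
u_\beta=\fhat(\gamma_\beta)\gamma_\beta^{-1}\in\pi_1(\Xhat).
\]
By hypothesis this automorphism is conjugation by some~$w$. A nontrivial free factor is its own normalizer, so $w\in\pi_1(\Xhat)$. Then $w^{-1}u_\beta$ lies in $\pi_1(\Xhat)$ and commutes with $z_\beta$, so it is trivial. Since $u_{\beta_0}=1$, we find that $w$ and all the $u_\beta$ are trivial.

Thus $\fhat$ preserves the homotopy classes of the $\gamma_\beta$, of all loops at the basepoint, and of all paths in $\partial\Xhat$. So $\fhat$ is inert. Lifting paths shows that $f$ is inert, and Lemma~\ref{LemInert} applies.
\end{proof}

Let $P\sset\Map(X)$ consist of the classes of those $f$ for which $\fhat$ fixes every end of~$\Xhat$. One or two ends of $\Xhat$ lie over each end of~$X$. So $P$ is a normal subgroup of $\PMap(X)$, and the quotient is an elementary abelian $2$-group. If $X$ is orientable then $P=\PMap(X)$.

\begin{lemma}
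\label{LemPure}
The image of $P$ in $\Map(Y)$ lies in $\PMap(Y)$.
\end{lemma}

\begin{proof}
Suppose $f'$ moves an end of~$Y$. Then some noncompact subsurface $U$ of $Y$ is disjoint from $f'(U)$. It misses the attached pieces, because $f'$ is the identity on them. So $U$ is a closed noncompact subset of $\Xhat$ with compact frontier. It is therefore a neighborhood of some end of $\Xhat$, and $\fhat$ moves this end.
\end{proof}

\begin{lemma}
\label{LemFiniteGenus}
Suppose $X$ has finite genus. Then the genus $g$ of $\Xhat$ is finite, and $P$ has a subgroup of index at most $|\Sp_{2g}(\Z/3)|$ that satisfies the abelian alternative. If $g=0$, then any two elements of $P$ commute or generate a free group of rank~$2$.
\end{lemma}

\begin{proof}
The interior of $X$ embeds in a closed surface \cite{Richards}, so the interior of $\Xhat$ embeds in a closed orientable one. By the last two lemmas $P$ embeds in $\PMap(Y)$. Apply Lemma~\ref{LemOpen} to~$Y$.
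\end{proof}

\section{If the boundary may move}
\label{SecFree}

\noindent
This section is needed only for Theorem~\ref{ThmFree}.

\begin{lemma}
\label{LemCentral}
The kernel of $\Map(X)\to\Map^*(X)$ is central.
\end{lemma}

\begin{proof}
We may suppose $\partial X\neq\emptyset$. Let $f$ represent an element of the kernel. During an isotopy from the identity to $f$, each $x\in\partial X$ traces a loop $\lambda_x$ in~$\partial X$. For every path $\gamma$ between boundary points $x$ and $y$ we have $f(\gamma)\simeq\lambda_x^{-1}\gamma\lambda_y$. If $h$ fixes $\partial X$ pointwise, it follows that $hf(\gamma)\simeq fh(\gamma)$. So the commutator of $f$ and $h$ is inert, and we quote Lemma~\ref{LemInert}.
\end{proof}

Next we study how boundary lines can slide past ends of~$X$. Let $B\sset\R$ be closed and nowhere dense, and call the components of $\R-B$ \defn{gaps}. For an open interval $J$, possibly unbounded, let $\A(J)$ be the group of increasing homeomorphisms of $\R$ that preserve $B$, are affine on each bounded gap, and are the identity on unbounded gaps and outside~$J$. An element that preserves a gap fixes it pointwise, so $\A(J)$ acts faithfully on the set of gaps.

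By the \defn{support} of an element we now mean the open set of points that it moves. A \defn{bump} is an element whose support is an interval. Restricting an element of $\A(J)$ to a component of its support, and extending by the identity, gives a bump in $\A(J)$. Conversely, $\A(J)$ contains the product of any family of its elements with disjoint supports.

We define the \defn{height} $h(J)\in\{0,1,\dots,\infty\}$ recursively. Namely, $h(J)\geq n+1$ if there are a nonempty open interval $I\sset J$ with $h(I)\geq n$ and an element $t\in\A(J)$ with $t(I)\cap I=\emptyset$. Height is monotone under inclusion and invariant under $\A(\R)$. By taking powers of a bump, we see that
\begin{equation}
\label{EqHeight}
h(I')\geq h(I)+1
\end{equation}
whenever $I'$ is the support of a bump and $I$ has compact closure in~$I'$.

Part (a) below is modeled on the known action on an interval of the torsion-free version of Grigorchuk's group; see \cite{Navas}. Part (b) follows the pattern of the theory of solvable groups of piecewise linear homeomorphisms; see \cite{Bleak}.

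\begin{lemma}
\label{LemHeight}
{\rm(a)} If $h(J)\geq n$ then $W_n$ embeds in $\A(J)$.

{\rm(b)} If $h(J)\leq n$ then $\A(J)$ is solvable, of derived length at most~$n$.
\end{lemma}

\begin{proof}
Both parts are clear for $n=0$, and we use induction.

(a) Choose $I$ and $t$ as in the definition, with $W_{n-1}\sset\A(I)$. The intervals $t^k(I)$, $k\in\Z$, are disjoint. Let $(w_0,w_1)\in W_{n-1}\times W_{n-1}$ act on $t^k(I)$ by $t^kw_{k\bmod2}t^{-k}$, and let the generator of $\Z$ act by~$t$. This is a faithful action of~$W_n$.

(b) We claim that if two bumps in $\A(J)$ have distinct supports that meet, then one support has compact closure in the other. Otherwise, up to reflection of $\R$, there are bumps $f_1,f_2$ with supports $(a,b)$ and $(c,d)$, where $a<c<b\leq d$. We may suppose that both move points to the right.

First we reduce to the case $b<d$. If $b=d$, fix $x\in(c,b)$. For large $k$, the map $f_1^{-1}f_2^k$ moves $x$ to the right, but it moves every point of $(a,c]$ to the left. So its support has a component $(a,b')$ with $c<b'<d$, and we replace $f_1$ by a bump with this support.

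So suppose $b<d$. Then $f_2f_1f_2^{-1}f_1^{-1}$ moves $b$ and is the identity outside $[c,f_2(b)]$. Let $I_0$ be the component of its support that contains~$b$. The map $f_2^{-2}$ carries $[c,f_2(b)]$ into $(a,b)$, and then a high power of $f_1$ carries it into~$I_0$. By \eqref{EqHeight} we get $h(I_0)\geq h(I_0)+1$, contrary to finiteness of height. This proves the claim.

By the claim and \eqref{EqHeight}, chains of nested supports of bumps have bounded length. So $\A(J)$ is the direct product of the $\A(I)$, where $I$ varies over the maximal such supports. We may therefore suppose that $J$ is itself the support of a bump. Now let $I$ vary over the supports that are maximal among those other than~$J$. They are disjoint and have height at most $n-1$. The product $\A_0$ of these $\A(I)$ consists exactly of the elements that fix some point of~$J$. It is normal in $\A(J)$, and has derived length at most $n-1$ by induction.

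Every element outside $\A_0$ moves all points of $J$ in one direction. This direction depends only on its coset, since each element of $\A_0$ has a fixed point. So we obtain a bi-invariant total order on $\A(J)/\A_0$. It is Archimedean, because the forward orbit of a point under a positive element is cofinal in~$J$. By H\"older's theorem an Archimedean ordered group is abelian, and this completes the induction.
\end{proof}

\begin{lemma}
\label{LemSliding}
Suppose $X$ has infinite type and finite genus. Let $M$ be the group of self-homeomorphisms of $X$ that fix every hole. If $M$ induces a nonsolvable group of permutations of the components of $\partial X$, then $\Map^*(X)$ fails the Tits Alternative.
\end{lemma}

\begin{proof}
Write $E$ for the end space of~$X$. Following \cite{Dickmann}, call an end \defn{degenerate} if it has a simply connected basic neighborhood. A simply connected surface with nonempty boundary is a closed disk minus a closed totally disconnected subset of its boundary circle \cite{BM}. So if $B$ is the set of degenerate ends, then $\Xbar=X\cup B$ is a surface, and $B$ is closed and nowhere dense in~$\partial\Xbar$. The group $M$ acts on $\Xbar$, preserving~$B$.

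\emph{Step 1: $M$ fixes every nondegenerate end.} Write $X-\partial X=S-Z$, with $S$ a closed surface and $Z$ in the interior of a disk $\Delta\sset S$. Suppose $f\in M$ moves the end~$e$. Choose a compact connected subsurface $K$ containing $S-\Delta$, so large that the corresponding basic neighborhood $V$ of $e$ is disjoint from $f(V)$. Every circle in $V-\partial X$ bounds a disk $D$ in~$\Delta$. The set $K-\partial X$ is connected, misses the circle and is not contained in $D$, so it misses~$D$. Hence the connected set $D-Z$ lies in~$V$. A hole in $D$ would be moved by $f$, so $D\sset V$. Thus $V$ is simply connected and $e$ is degenerate.

\emph{Step 2: $[M,M]$ preserves each component of $\partial\Xbar$ and its orientation.} Each of the two tails of a boundary line of $\Xbar$ converges to a nondegenerate end. At most two tails converge to any one end. For otherwise we could join three such tails by three disjoint tripods, all close to that end. This would embed the graph $K_{3,3}$ in a surface whose interior lies in the disk $\Delta$, which is impossible. So by Step~1, $M$ permutes the tails in orbits of size at most~$2$. Distinct boundary circles of $\Xbar$ determine distinct holes, so $M$ also permutes the oriented boundary circles in orbits of size at most~$2$. Therefore $[M,M]$ acts trivially on tails and on oriented circles.

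\emph{Step 3: $\prod W_n$ embeds in $\Map^*(X)$.} For each component $\beta$ of $\partial\Xbar$, identify its universal cover with $\R$, and use the preimage of $B$ to define $\A(\R)$ and heights. By Step~2, the permutation group induced by $[M,M]$ on the components of $\beta-B$ is a quotient of a subgroup of $\A(\R)$. If the heights $h(\R)$ had a finite bound independent of $\beta$, then Lemma~\ref{LemHeight}(b) would contradict our hypothesis. So for each $n$ some $\beta$ has $h(\R)\geq n+2$. An interval that can be moved off itself is bounded, so there is a bounded interval of height at least $n+1$. This contains a sequence of disjoint intervals $t^k(I)$ of height at least $n$, converging to a point. Let $x_n\in\beta$ be the image of that point. All but finitely many of these intervals have closures that embed in~$\beta$.

Let $x$ be the limit of a subsequence of the $x_n$ in the compact metrizable space $X\cup E$. Every neighborhood of $x$ contains closed half-disks in $\Xbar$, missing $x$, whose bases are closures of intervals of arbitrarily large height. So we may choose disjoint half-disks $D_n$ converging to $x$, with the base of $D_n$ having height at least~$n$. By Lemma~\ref{LemHeight}(a), $W_n$ acts on this base. Extend the action by the identity over the rest of the circle $\partial D_n$, and then over $D_n$ by coning. Together these give an action of $\prod W_n$ on $X\cup E$ that preserves~$X$. Every nontrivial element moves a gap, that is, a component of~$\partial X$. So $\prod W_n$ embeds in $\Map^*(X)$, and we finish by quoting Lemma~\ref{LemFails}.
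\end{proof}

\section{The main results}
\label{SecMain}

\noindent
We need one more topological fact. It rests on Allcock's trichotomy \cite[Thm.~5.1]{Allcock}: an infinite-type surface with finitely many boundary components has one of the features \eqref{CaseGenus}--\eqref{CaseCantor} of Theorem~\ref{ThmMain}.

\begin{lemma}
\label{LemEnds}
Suppose $e$ is an end of $X$ that is neither a puncture nor a limit of points of~$\partial X$. Then every neighborhood of $e$ contains a subsurface $U$, disjoint from $\partial X$, that has one of the features \eqref{CaseGenus}--\eqref{CaseCantor}. In particular, $X$ has that feature too.
\end{lemma}

\begin{proof}
Let $U$ be the closure of a small basic neighborhood of~$e$. It misses $\partial X$, so its own boundary is compact. If it had finite type then it would be a compact surface minus finitely many interior points, and $e$ would be a puncture. So the trichotomy applies to~$U$.
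\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} and Corollary~\ref{CorMain}]
If $X$ has one of the three features then $\Map(X)$ fails the Alternative, by \cite{Allcock} or by Lemmas \ref{LemAction} and~\ref{LemArrays}. Suppose it has none. Let $p$ be the number of its punctures and $g$ the genus of~$\Xhat$.

By Lemma~\ref{LemEnds}, every end of $X$ other than a puncture is a limit of boundary points. Then so is every end of $\Xhat$ lying over it, because each component of the preimage of a basic neighborhood maps onto that neighborhood. These ends of $\Xhat$ are fixed by every $\fhat$, since $\fhat$ is the identity on~$\partial\Xhat$. The remaining ends of $\Xhat$ lie over the punctures, at most two over each. So $P$ has index at most $2^pp!$ in $\Map(X)$. By Lemma~\ref{LemFiniteGenus}, a subgroup of index at most
\[
2^p\,p!\,\bigl|\Sp_{2g}(\Z/3)\bigr|
\]
satisfies the abelian alternative. This proves the theorem.

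The surface in the corollary is orientable, with genus~$0$ and just one end. So $\Map(X)=P$, and the last part of Lemma~\ref{LemFiniteGenus} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmNormal}]
First suppose that $X$ has finite genus and that each element of $N$ moves only finitely many ends. A finitely generated subgroup $H$ of $N$ fixes all ends outside a finite set. So $H\cap\PMap(X)$ has finite index in $H$, and is finitely generated. Its image in the elementary abelian $2$-group $\PMap(X)/P$ is therefore finite. So $H\cap P$ has finite index in~$H$. By Lemma~\ref{LemFiniteGenus}, $H$ is virtually abelian or contains a nonabelian free group.

Conversely, suppose $N$ satisfies the Tits Alternative. We use the classical double commutator trick, with the convention $[x,y]=xyx^{-1}y^{-1}$. If $f\in N$ and $fxf^{-1}$ commutes with $y$, then
\begin{equation}
\label{EqTrick}
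[x,y]=[[x,f],y]\in N.
\end{equation}

Suppose some $f\in N$ moves an end $e$ that is not a puncture. Then $e$ is not a limit of boundary points. By Lemmas \ref{LemEnds} and~\ref{LemArrays}, there is an array that misses $\partial X$ and is so close to $e$ that a representative of $f$ moves it off itself. So \eqref{EqTrick} applies to all $x,y$ in the image of~$\Gtilde$. Thus $N$ contains the image of $[\Gtilde,\Gtilde]$, contrary to Lemma~\ref{LemAction}. We conclude that $N$ moves no ends except punctures. If $X$ has finite genus and finitely many punctures, then we are done.

Now assume that $N$ contains $\PMap(X)$. If $X$ had infinite genus, then an array of handles would give an action of $\Gtilde$ fixing all ends. Its image would lie in $N$, contrary to Lemma~\ref{LemAction}. Finally, suppose some $f\in N$ moves infinitely many punctures. Then there is an infinite set $\Pi$ of punctures that is disjoint from $f(\Pi)$. Lemma~\ref{LemArrays}(b) gives an action of $\Gtilde$ that fixes every end outside~$\Pi$. So we may apply \eqref{EqTrick} in $\Map(X)/\PMap(X)$, which is a group of permutations of the ends. Again $N$ contains the image of $[\Gtilde,\Gtilde]$, a contradiction.
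\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFree}]
Conditions (a) and (b) are necessary by Lemmas \ref{LemAction} and~\ref{LemArrays}. Given (a), condition (c) is necessary by Lemma~\ref{LemSliding}.

Suppose all three hold. Let $H\sset\Map^*(X)$ be finitely generated and contain no nonabelian free group. It has only finitely many subgroups of each finite index. So by (b), after passing to a finite-index subgroup, we may suppose that $H$ fixes every hole. By (c), some term of its derived series preserves every boundary component. The next term, $L$, preserves their orientations as well.

An isotopy in a collar shows that each element of $L$ has a representative that fixes $\partial X$ pointwise. This representative fixes the ends that are limits of boundary points. It also fixes the other ends, because they are holes. So the preimage $\tilde L$ of $L$ in $\Map(X)$ maps onto $L$ and lies in $\PMap(X)$. By Lemma~\ref{LemCentral}, it contains no nonabelian free group. Its commutator subgroup lies in $P$, and is therefore virtually abelian by Lemma~\ref{LemFiniteGenus}. So $H$ has a virtually abelian normal subgroup $[L,L]$ with solvable quotient. Virtual solvability is preserved by extensions, so $H$ is virtually solvable.
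\end{proof}

We have not classified all the normal subgroups that satisfy the Alternative. Some hypothesis on $N$ is needed in Theorem~\ref{ThmNormal}. For the one-ended orientable surface of infinite genus without boundary, the compactly supported classes form a normal subgroup. It is an increasing union of finite-type mapping class groups, so it satisfies the Alternative. The most interesting case we leave open is the Torelli group of a surface of infinite genus.

We close by comparing the two conventions about the boundary.

\begin{example}
Let $X$ be the surface of Corollary~\ref{CorMain}. Then $\Map(X)$ satisfies the Tits Alternative. But $\Map^*(X)$ does not, because a translation has an infinite orbit of holes.

Now delete a Cantor set from each boundary circle of $X$, enumerate the resulting boundary lines, and delete $k$ points from the $k$th line. This gives the surface $X'$ that Allcock offered as escaping his methods under either convention \cite[Example~5.3]{Allcock}. It is planar and all its ends are limits of boundary points. So by Lemma~\ref{LemFiniteGenus}, any two elements of $\Map(X')$ commute or generate a free group of rank~$2$. Allcock showed that no self-homeomorphism of $X'$ permutes its boundary components nontrivially. It follows that all the holes are fixed. By Theorem~\ref{ThmFree}, $\Map^*(X')$ also satisfies the Tits Alternative.
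\end{example}

\end{document}
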